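\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Boundary rigidity for almost complex manifolds]{Boundary rigidity for almost complex manifolds and a nonlinear Morera theorem}
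\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact almost complex manifold of real dimension at least four with a strictly plurisubharmonic defining function is determined, up to biholomorphism, by the unparametrized circles in its boundary that bound immersed holomorphic discs. The structure is only assumed to be smooth, and the topology of the interior is not given.

The result follows from an extension theorem: a smooth map from the boundary to a symplectically aspherical almost complex manifold extends holomorphically if and only if it extends along each attached disc. This is a non-integrable counterpart of the boundary Morera theorems of Agranovski\u\i--Val'ski\u\i\ and Stout. It holds although the Hartogs--Bochner theorem fails in this setting.
\end{abstract}

\maketitle

\section{Introduction}

Can an almost complex manifold be recovered from the traces that its holomorphic curves leave on the boundary? Let $(M,J)$ be a compact almost complex manifold with boundary, of real dimension $2n\geq4$, and let $\D\subset\C$ be the unit disc with coordinate $z=x+iy$. A map $u:\Db\to M$ is a holomorphic disc if
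\begin{equation}\label{eq:CR}
\p_xu+J(u)\p_yu=0.
\end{equation}
We are given $\p M$ and the circles in $\p M$ that bound such discs, and we wish to find $(M,J)$. This is an analogue of scattering rigidity in Riemannian geometry, with geodesics replaced by holomorphic discs. In a complex trivialization of $u^*TM$, the linearization of \eqref{eq:CR} is a real linear Cauchy--Riemann system
\begin{equation}\label{eq:D}
D_uw=\db w+Aw+B\ol w=0,
\end{equation}
where $A$ and $B$ are matrix functions.

Throughout, a map between almost complex manifolds is called \emph{holomorphic} if its differential is complex linear. Structures and maps are smooth up to the boundary unless another regularity is specified.

\subsection{Determining an almost complex structure from boundaries of discs}

The Levi form of a function $\rho$ is $\mathcal L_\rho(\xi)=-d(d\rho\circ J)(\xi,J\xi)$. For a holomorphic disc we have $\Delta(\rho\circ u)=\mathcal L_\rho(\p_xu)$. The function is strictly plurisubharmonic if $\mathcal L_\rho$ is positive definite.

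\begin{Definition}
An \emph{almost complex Stein domain} is a compact connected almost complex manifold $(M,J)$ of real dimension $2n\geq4$ that carries a strictly plurisubharmonic function $\rho\leq0$ with $\p M=\{\rho=0\}$ and $d\rho\neq0$ on $\p M$. An \emph{attached disc} is a holomorphic immersion $u:\Db\to M$ with $u(S^1)\subset\p M$. We write $\mathcal B(M,J)$ for the set of boundary loops of attached discs, taken modulo orientation preserving diffeomorphisms of $S^1$.
\end{Definition}

\begin{Theorem}\label{thm:rigidity}
Let $(M_1,J_1)$ and $(M_2,J_2)$ be almost complex Stein domains. A diffeomorphism $\phi:\p M_1\to\p M_2$ extends to a biholomorphism $M_1\to M_2$ if and only if it maps $\mathcal B(M_1,J_1)$ onto $\mathcal B(M_2,J_2)$.
\end{Theorem}

The map $\phi$ is not assumed to respect the CR structures of the boundaries. We deduce Theorem \ref{thm:rigidity} from two extension theorems, in which the target may have any dimension.

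\begin{Definition}
A compact almost complex manifold $(X,I)$, possibly with boundary, is an \emph{aspherical target} if it carries a closed two-form $\omega$ that integrates to zero over every sphere and satisfies $\omega(\xi,I\xi)>0$ for $\xi\neq0$. A \emph{filling} of a loop $\gamma:S^1\to X$ is a holomorphic map $v:\Db\to X$ with $v|_{S^1}=\gamma$.
\end{Definition}

Every almost complex Stein domain is an aspherical target, with $\omega=-d(d\rho\circ J)$. So is a torus with a tame almost complex structure.

\begin{Theorem}\label{thm:morera}
Let $(M,J)$ be an almost complex Stein domain, $(X,I)$ an aspherical target, and $\phi:\p M\to X$ a smooth map. Then $\phi$ extends to a holomorphic map $M\to X$ if and only if $\phi\circ u|_{S^1}$ has a filling for every attached disc $u$. The extension is unique.
\end{Theorem}

For immersions, the parametrization of the loops can be discarded.

\begin{Theorem}\label{thm:unparam}
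In the setting of Theorem \ref{thm:morera}, let $\phi$ be an immersion. Suppose that for every attached disc $u$ there is an orientation preserving diffeomorphism $\tau$ of $S^1$ such that $\phi\circ u\circ\tau$ has an immersed filling. Then $\phi$ extends to a holomorphic map $M\to X$.
\end{Theorem}

Some restriction on spheres in the target is necessary. The Hopf map $S^3\to\C P^1$ extends along every disc attached to the ball in $\C^2$, but it has no continuous extension to the ball.

\subsection*{The linearized problem}

Suppose that $v$ fills $\phi\circ u|_{S^1}$. By varying $u$ we obtain a bundle map $G$ over $S^1$ that sends boundary values of solutions of $D_uw=0$ to boundary values of solutions of $D_vw=0$. We show that $G$ extends to a complex linear bundle map over the disc that intertwines the two operators. In particular, if a variation of $u$ vanishes at an interior point, then so does the corresponding variation of $v$. Thus the discs through a point of $M$ have fillings through a common point of $X$, at least locally in the space of discs. This defines the extension of $\phi$ along $u$. A continuation through the level sets of $\rho$ shows that it is single valued.

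When the loops are unparametrized, the conformal structure of the second disc is a further unknown. We recover it from the fact that boundary values of solutions to \eqref{eq:D} cannot concentrate at large negative frequencies.

\subsection{Motivation}

For integrable structures, Theorem \ref{thm:morera} belongs to a classical subject. Agranovski\u\i\ and Val'ski\u\i\ \cite{AV} proved that a continuous function on the sphere in $\C^n$ extends holomorphically to the ball if it extends along every complex line. Stout \cite{Stout} treated general smoothly bounded domains; see also \cite{GS}. For smooth data, such a condition implies the tangential Cauchy--Riemann equations, and the Hartogs--Bochner theorem then gives the extension. Similarly, an integrable Stein domain is determined by its CR boundary, by \cite{KR}.

This route is closed for almost complex structures. Let $J_0$ be the standard structure on the closed unit ball, and let $J$ be a small non-integrable perturbation supported in the interior. Both give Stein domains, and they agree near the boundary. If the identity of the sphere had a $(J_0,J)$-holomorphic extension, that extension would be onto. The Nijenhuis tensor of $J$ would vanish at its regular values, hence everywhere by Sard's theorem. Thus the germ of $J$ at the boundary does not determine $J$. Theorem \ref{thm:rigidity} shows that the boundaries of holomorphic discs contain all of the missing information.

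A second motivation comes from geometric inverse problems. For geodesics, the corresponding questions go back to Michel \cite{Michel}; see \cite{PU,SUV}. The recovery of a metric from areas of minimal surfaces is studied in \cite{ABN,BLST,CLLT}. Our data contain no lengths or areas.

\subsection{Novelty of the results}

We know of no earlier version of Theorems \ref{thm:rigidity}, \ref{thm:morera} or \ref{thm:unparam} for non-integrable structures, even for small perturbations of the ball in $\C^2$. The results are global, and they require no analyticity, genericity or smallness. In contrast to the classical Morera theorems, we assume that $\phi$ is smooth and test it on an infinite dimensional family of discs.

The closest linear result is that of Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU}. They determine a Dirac type system on a given Riemann surface, up to gauge, from its Cauchy data. We use the same tools, namely Bukhgeim's solutions with quadratic phase \cite{Bukhgeim} and estimates of the kind proved in \cite{GT}. Here only an inclusion of Cauchy data is available, the ranks may differ, and neither the complex linearity of $G$ nor the conformal structure is given. We therefore prove the linear statements in full.

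We also need an attached disc through every point of $M$. For $n=2$ this is due to Coupet, Sukhov and Tumanov \cite{CST}. Since we have no reference for $n\geq3$, Appendix \ref{app:discs} proves the version used here. It follows the lifting scheme developed for integrable structures in \cite{FG,DF}.

\subsection{Organization}

Section \ref{sec:discs} describes families of attached discs and their fillings. Section \ref{sec:linear} solves the linearized problem, and Section \ref{sec:proofs} proves the main theorems. Appendix \ref{app:functional} supplies the elliptic theory used in Section \ref{sec:discs}, and Appendix \ref{app:discs} constructs the discs.

\section{Attached discs and their linearization}\label{sec:discs}

Fix $(M,J)$ and $(X,I)$ as in Theorem \ref{thm:morera}. Adding a collar, we extend $J$ and $\rho$ to an open manifold $M'$, with $\rho$ strictly plurisubharmonic and $M=\{\rho\leq0\}$. After a rescaling and a small interior perturbation, we may assume that $\{\rho\leq3\}$ is compact and that $\rho$ is a Morse function whose critical values are distinct and negative.

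At a critical point, $\mathcal L_\rho(\xi)=\rho''(\xi,\xi)+\rho''(J\xi,J\xi)$. A subspace on which $\rho''$ is negative therefore contains no complex line. Hence
\begin{equation}\label{eq:index}
\text{every Morse index of $\rho$ is at most $n$, and $n\leq2n-2$.}
\end{equation}
We also extend $(X,I)$ to a manifold $X'$ without boundary, which we embed in some $\R^L$.

\subsection{Unique continuation and Runge approximation}

\begin{Lemma}\label{lem:ucp}
\begin{enumerate}
\item[(i)] A vector valued $f\in W^{1,4}_{\rm loc}$ on a planar domain that satisfies $|\db f|\leq C|f|$ and vanishes on a nonempty open set is zero. The same holds if $f\in W^{1,4}(\D)$ satisfies this inequality and $f|_{S^1}=0$.
\item[(ii)] Two holomorphic maps on a connected almost complex manifold coincide if they agree on a nonempty open subset of the manifold or of its boundary.
\end{enumerate}
\end{Lemma}

\begin{proof}
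Part (i) is Carleman's theorem, see \cite[Section 2.3]{MS}. For the last assertion, extend $f$ by zero.

For (ii), differentiate $dF\circ J=I(F)\circ dF$ in coordinates. Modulo terms of order at most one, $F''(\xi,J\eta)=IF''(\xi,\eta)$, so that $F''(J\xi,J\xi)=-F''(\xi,\xi)$. Taking the trace in a $J$-invariant metric gives a system $g^{jk}\p_{jk}F=\Gamma(\,\cdot\,,F,dF)$. Aronszajn's theorem \cite{Aronszajn} applies to the difference of two solutions. If the maps agree on a piece of the boundary, their differentials agree there by complex linearity, and the difference can be extended by zero.
\end{proof}

For an operator $D$ of the form \eqref{eq:D}, let $\cS(D)$ be its kernel in $W^{1,4}(\D)$. Put $D^*\mu=-\db\mu+A^T\mu+\ol{B^T\mu}$. Stokes' theorem gives
\begin{equation}\label{eq:green}
\re\int_\D\big(\mu^TDw-(D^*\mu)^Tw\big)\,dx\,dy=\frac12\im\int_{S^1}\mu^Tw\,dz.
\end{equation}
The following lemma is proved in Appendix \ref{app:functional}; compare \cite{ST}.

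\begin{Lemma}\label{lem:runge}
Let $D$ have bounded measurable coefficients on $\D$.
\begin{enumerate}
\item[(i)] For $z_0\in\D$, the map $w\mapsto(Dw,w(z_0))$ from $W^{1,4}$ to $L^4\times\C^n$ has a bounded right inverse.
\end{enumerate}
Suppose further that $A,B\in H^{k-1}$ with $k\geq3$, and let $\ker D$ denote the kernel in $H^k(\D)$.
\begin{enumerate}
\item[(ii)] The map $D:H^k\to H^{k-1}$ is onto, and $\|w\|_{H^k(\D)}\leq C\|w\|_{H^{k-1/2}(S^1)}$ on $\ker D$.
\item[(iii)] If $\Omega\Subset\D$ is smooth and simply connected, every solution in $W^{1,4}(\Omega)$ is a limit in this space of elements of $\ker D$.
\item[(iv)] Let $\zeta\in\D$ and $a\in\C^n$. There is $w\in\ker D$ with $w(\zeta)=a$, and we may require $w(0)=0$ if $\zeta\neq0$. There is also $w\in\ker D$ with $w(0)=w(\zeta)=0$ and $\p_xw(\zeta)=a$.
\end{enumerate}
\end{Lemma}

By (ii) and the implicit function theorem, the holomorphic maps $\D\to M'$ of class $H^k$ form a Hilbert manifold $\cH^k(M')$, with tangent space $\ker D_u$ at $u$. The same holds for $X'$. By elliptic regularity, restriction to a smaller disc is a smooth map from $\cH^3(M')$ to every $C^k$. Differentiating $u(z+th(z))$ at $t=0$ shows that
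\begin{equation}\label{eq:tangential}
D_u(h\,\p_xu)=0\qquad\text{for every holomorphic function $h$.}
\end{equation}

\subsection{Families of attached discs}

\begin{Definition}
A pair $(u,\Omega)$ is \emph{admissible} if $u\in\cH^3(M')$, the set $\Omega\Subset\D$ is a component of $\{\rho\circ u<0\}$, the map $u$ is an immersion on $\ol\Omega$, and $d(\rho\circ u)\neq0$ on $\p\Omega$.
\end{Definition}

\begin{Proposition}\label{prop:exist}
For every $p\in M$ there is an admissible pair with $p\in u(\ol\Omega)$.
\end{Proposition}

The proof occupies Appendix \ref{app:discs}.

The domain $\Omega$ is smooth, and it is simply connected by the maximum principle. If $R:\Db\to\ol\Omega$ is a Riemann map, then
\[
\hat u=u\circ R
\]
is an attached disc transverse to $\p M$. Each disc near $u$ in $\cH^3(M')$ gives an admissible pair with a nearby domain. We normalize the Riemann maps by fixing $R(0)$ and $\arg R'(0)$. Since the solution of the Dirichlet problem depends smoothly on the domain, $R$ and $\hat u$ depend smoothly on $u$ in every $C^k(\Db)$.

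The variation of $\hat u$ induced by $\xi\in\ker D_u$ is
\begin{equation}\label{eq:hatxi}
\hat\xi=\xi\circ R+(\dot R/R')\,\p_x\hat u.
\end{equation}
It is tangent to $\p M$ over $S^1$.

\begin{Lemma}\label{lem:family}
Let $(u,\Omega)$ be admissible.
\begin{enumerate}
\item[(i)] The sections $\hat\xi+h\,\p_x\hat u$, with $\xi\in\ker D_u$ and $h$ holomorphic and smooth on $\Db$, are dense in $\cS(D_{\hat u})$.
\item[(ii)] There is a smooth family $u_t$ with $u_0=u$, parametrized by a finite dimensional ball $\mathbf B$, such that $U(t,z)=\hat u_t(z)$ is a submersion $\mathbf B\times\Db\to M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from \eqref{eq:hatxi} and Lemma \ref{lem:runge}(iii). By Lemma \ref{lem:runge}(iv) and compactness, finitely many elements of $\ker D_u$ span $T_{u(z)}M$ for all $z\in\ol\Omega$. Take a family with these tangent vectors. Then \eqref{eq:hatxi} shows that $dU$ is onto at $t=0$, hence for small $t$.
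\end{proof}

The same reduction to a finite dimensional family is used for minimal hypersurfaces in \cite[Section 3]{BLST}. On the target side we need the following fact, also proved in Appendix \ref{app:functional}.

\begin{Lemma}\label{lem:fillings}
A smooth loop in $X$ has at most one filling, and a filling of class $C^2$ is smooth. The set of loops that have a filling is closed in $C^\infty(S^1,X)$. If each loop in a smooth finite dimensional family $\gamma_t$ has a filling $v_t$, then $(t,z)\mapsto v_t(z)$ is smooth.
\end{Lemma}

\section{Cauchy data and intertwining maps}\label{sec:linear}

In this section $D$ and $\widetilde D$ are operators of the form \eqref{eq:D} with smooth coefficients on $\Db$. They act on functions with values in $\C^n$ and $\C^{\tilde n}$, respectively. We prove two statements.

\begin{Proposition}\label{prop:conformal}
Let $G:S^1\to\operatorname{Hom}_\R(\C^n,\C^{\tilde n})$ be continuous, and let $\tau$ be an orientation preserving diffeomorphism of $S^1$ of class $H^3$. Suppose that for all $w$ in a dense subset of $\cS(D)$, the function $(Gw)\circ\tau$ is the boundary value of some $f\in H^1(\D)$ with
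\begin{equation}\label{eq:ineq}
|\db f|\leq C_0|f|,
\end{equation}
where $C_0$ is independent of $w$. Then $G$ is complex linear. If $G$ vanishes nowhere, then $\tau$ is a M\"obius transformation.
\end{Proposition}

\begin{Proposition}\label{prop:intertwine}
Let $G:S^1\to\operatorname{Hom}_\R(\C^n,\C^{\tilde n})$ be smooth. Suppose that for all $w$ in a dense subset of $\cS(D)$, the function $Gw$ is the boundary value of an element of $\cS(\widetilde D)$. Then $G$ extends to a smooth map $\Psi:\Db\to\operatorname{Hom}_\C(\C^n,\C^{\tilde n})$ such that $\widetilde D\circ\Psi=\Psi\circ D$.
\end{Proposition}

Holomorphic vector bundles on an open disc are trivial. Extending $A$ to a larger disc and changing the frame, we may therefore assume that
\[
Dw=\db w+B\ol w,\qquad\widetilde Dw=\db w+\widetilde B\ol w.
\]
We extend $B$ and $\widetilde B$ to elements of $C_c^\infty(2\D)$. The Cauchy transform, which is convolution with $1/(\pi z)$, is denoted by $\cT$.

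\subsection{Solutions with quadratic phase}

Fix $z_0\in\D$, and for real $\lambda$ put
\[
\Phi(z)=(z-z_0)^2,\qquad e_\lambda=e^{\lambda(\ol\Phi-\Phi)}.
\]

\begin{Lemma}\label{lem:osc}
For large $|\lambda|$,
\begin{align}
\|\cT(e_\lambda f)\|_{L^4(2\D)}&\leq C|\lambda|^{-3/4}\|f\|_{W^{1,4}},&&f\in W^{1,4}_0(2\D),\label{eq:osc1}\\
\Big|\int_\D e_\lambda f\,dx\,dy\Big|&\leq C|\lambda|^{-3/4}\|f\|_{W^{1,4}},&&f\in W^{1,4}(\D).\label{eq:osc2}
\end{align}
\end{Lemma}

\begin{proof}
Normalize $\|f\|_{W^{1,4}}=1$, so that $|f|\leq C$. Let $r=|z-z_0|$ and $s=|\lambda|^{-1/2}$. Choose a cutoff $\chi$ that equals $1$ for $r\leq s$ and $0$ for $r\geq2s$, with $|\nabla\chi|\leq C/s$. Set $g=(1-\chi)f/(2\lambda(\bar z-\bar z_0))$. Then
\[
e_\lambda f=\db(e_\lambda g)+e_\lambda(\chi f-\db g).
\]
On its support, $g$ satisfies
\[
|g|\leq C|\lambda|^{-1}r^{-1},\qquad|\db g|\leq C|\lambda|^{-1}(r^{-2}+r^{-1}|\nabla f|).
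\]
H\"older's inequality gives
\[
\|g\|_{L^4}+\|\chi f-\db g\|_{L^{4/3}}\leq C\big(s^{3/2}+|\lambda|^{-1}s^{-1/2}\big)\leq C|\lambda|^{-3/4}.
\]
Since $\cT$ is bounded from $L^{4/3}$ to $L^4$, we obtain \eqref{eq:osc1}. For \eqref{eq:osc2}, use Stokes' theorem and the bound $|g|\leq C|\lambda|^{-1}$ on $S^1$.
\end{proof}

\begin{Lemma}\label{lem:cgo}
Let $a$ be a $\C^n$-valued holomorphic polynomial. For large $|\lambda|$ there are $m'$ and $m''$ such that
\[
e^{\lambda\Phi}(m'+m'')\quad\text{and}\quad ie^{\lambda\Phi}(m'-m'')
\]
belong to $\cS(D)$, and
\[
\|m'-a\|_{W^{1,4}}+\|m''\|_{L^4}\leq C|\lambda|^{-3/4},\qquad\|m''\|_{L^\infty}\to0.
\]
The same statement holds for $\widetilde D^*$.
\end{Lemma}

\begin{proof}
The function $e^{\lambda\Phi}m$ is a solution if $m-Km$ is holomorphic, where $Km=-\cT(e_\lambda B\ol m)$. On $2\D$, the operator $K$ is uniformly bounded from $L^4$ to $W^{1,4}$. By \eqref{eq:osc1}, its norm from $W^{1,4}$ to $L^4$ is $O(|\lambda|^{-3/4})$. Hence $K^2$ has norm $O(|\lambda|^{-3/4})$ on $W^{1,4}$.

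Put $m'=(1-K^2)^{-1}a$ and $m''=Km'$. As $K$ is conjugate linear,
\[
(1-K)(m'+m'')=a,\qquad(1-K)(im'-im'')=ia.
\]
The function $m''$ is bounded in $W^{1,4}$ and is $O(|\lambda|^{-3/4})$ in $L^4$, so it tends to zero uniformly. Finally, $-\widetilde D^*$ has the same form as $D$.
\end{proof}

\subsection{Recovery of the conformal structure}

\begin{Lemma}\label{lem:negative}
Let $f_\lambda\in H^1(\D)$ satisfy \eqref{eq:ineq} and be bounded in $L^2(S^1)$. Let $\psi$ be a real $C^2$ function with $\psi'<0$ on an arc, and let $\chi$ be smooth with compact support in that arc. Then
\[
\int_{S^1}f_\lambda\,\ol\chi\,e^{-i\lambda\psi}\,d\theta\to0\qquad\text{as }\lambda\to+\infty.
\]
\end{Lemma}

\begin{proof}
Let $\Pi_-$ be the projection onto negative Fourier modes. We first show that \eqref{eq:ineq} implies
\begin{equation}\label{eq:negative}
\|\Pi_-f\|_{H^{1/2}(S^1)}\leq C\|f\|_{L^2(S^1)}.
\end{equation}
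Let $f_0$ be the Cauchy integral of $f|_{S^1}$, defined off $S^1$. Its norm in $L^2(2\D)$ is at most $C\|f\|_{L^2(S^1)}$. The Cauchy--Pompeiu formula reads $1_\D f=f_0+g$, where $g=\cT(1_\D\db f)$. The trace of $g$ is $\Pi_-f$.

Choose $\chi_0\in C_c^\infty(2\D)$ equal to $1$ near $\Db$. Since $g=-f_0$ outside $\D$,
\[
|\db(\chi_0g)|\leq C_0|\chi_0g|+C|f_0|.
\]
For compactly supported $\varphi\in H^1$, integration by parts gives
\[
2s\|e^{s|z|^2}\varphi\|_{L^2}^2\leq\|e^{s|z|^2}\db\varphi\|_{L^2}^2.
\]
Taking $\varphi=\chi_0g$ and fixing $s>2C_0^2$, we obtain $\|g\|_{L^2(\D)}\leq C\|f\|_{L^2(S^1)}$. The same bound follows for $\|\db f\|_{L^2(\D)}$, and then for $\|g\|_{H^1(\D)}$. This proves \eqref{eq:negative}.

The functions $\Pi_-f_\lambda$ thus lie in a compact subset of $L^2$, while $\chi e^{i\lambda\psi}$ tends weakly to zero. Their pairing tends to zero. For $j\geq0$, one integration by parts bounds the $j$th Fourier coefficient of $\chi e^{i\lambda\psi}$ by $C/(j+\lambda)$. The nonnegative modes therefore contribute $O(\lambda^{-1/2})$.
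\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conformal}]
Each solution used below can be approximated uniformly, with any prescribed accuracy, by one in the given dense set. We absorb the resulting errors in the terms $o(1)$.

Write $Gw=G'w+G''\ol w$ with complex matrices $G'$ and $G''$, and let $a\in\C^n$. Since $D(z^ka)\to0$ in $L^4$, Lemma \ref{lem:runge}(i) gives solutions $w_k=z^ka+o(1)$, uniformly on $\Db$. Then
\[
(Gw_k)\circ\tau=\tau^k(G'\circ\tau)a+\bar\tau^k(G''\circ\tau)\bar a+o(1).
\]
Locally $\bar\tau=e^{i\psi}$ with $\psi'<0$. Apply Lemma \ref{lem:negative}, and note that $\tau^{2k}$ tends weakly to zero. We obtain $G''\bar a=0$, so $G$ is complex linear.

Next, let $h$ be holomorphic in $\D$ with $\re h=\re(\Phi\circ\tau)$ on $S^1$. Its boundary value lies in $H^3(S^1)$. Hence $h\in C^2(\Db)$, and $\Phi\circ\tau-h=i\psi$ for a real function $\psi\in C^2(S^1)$.

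Lemma \ref{lem:cgo} gives solutions $e^{\lambda\Phi}(a+o(1))$. Multiplying the corresponding functions $f$ by $e^{-\lambda h}$ preserves \eqref{eq:ineq}. The resulting boundary values are
\[
e^{i\lambda\psi}\big((G\circ\tau)a+o(1)\big).
\]
By Lemma \ref{lem:negative}, $G\circ\tau$ vanishes wherever $\psi'<0$. If $G$ vanishes nowhere, then $\psi'\geq0$ on the whole circle, so $\psi$ is constant.

Thus $(\tau-z_0)^2$ extends holomorphically to $\D$ for every $z_0\in\D$. Subtracting two of these functions shows that $\tau$ extends. The extension is a Blaschke product of degree one.
\end{proof}

\subsection{Proof of Proposition \ref{prop:intertwine}}

By Proposition \ref{prop:conformal} with $\tau=\mathrm{id}$, the map $G$ is complex linear. Formula \eqref{eq:green} and density give
\begin{equation}\label{eq:orth}
\im\int_{S^1}\mu^TGw\,dz=0,\qquad w\in\cS(D),\quad\mu\in\cS(\widetilde D^*).
\end{equation}
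Insert $w=e^{\lambda\Phi}(a+o(1))$ and $\mu=e^{-\lambda\Phi}(b+o(1))$, where $a$ is constant and $b$ is a holomorphic polynomial. Letting $\lambda\to\infty$, we find that $\int_{S^1}z^jG\,dz=0$ for all $j\geq0$. Hence $G$ has a holomorphic extension $\Psi$, which is smooth on $\Db$.

We have $\widetilde D(\Psi w)-\Psi Dw=Q\ol w$ with $Q=\widetilde B\ol\Psi-\Psi B$. It remains to show that $Q=0$. By \eqref{eq:green} and \eqref{eq:orth},
\[
\re\int_\D\mu^TQ\ol w\,dx\,dy=0.
\]
Take $a$ and $b$ constant. Lemma \ref{lem:cgo} provides two pairs $(w,\mu)$:
\[
\big(e^{\lambda\Phi}(m'+m''),\,e^{-\lambda\Phi}(l'+l'')\big),\qquad
\big(ie^{\lambda\Phi}(m'-m''),\,ie^{-\lambda\Phi}(l'-l'')\big).
\]
Adding the two identities cancels the mixed terms and leaves
\[
\re\int_\D e_\lambda\big((l')^TQ\ol{m'}+(l'')^TQ\ol{m''}\big)\,dx\,dy=0.
\]
The second term contributes $O(\lambda^{-3/2})$. By \eqref{eq:osc2}, replacing $(l',m')$ by $(b,a)$ in the first term also costs $O(\lambda^{-3/2})$, since $W^{1,4}$ is an algebra.

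Finally, stationary phase gives
\[
\int_\D e_\lambda\,b^TQ\bar a\,dx\,dy=\frac{\pi}{2\lambda}\,b^TQ(z_0)\bar a+o(\lambda^{-1}).
\]
The boundary contributes $o(\lambda^{-1})$ because $\im\Phi$ has finitely many critical points on $S^1$. Hence $\re b^TQ(z_0)\bar a=0$ for all $a$, $b$ and $z_0$, and $Q=0$. \qed

\section{Extension and rigidity}\label{sec:proofs}

We will construct the extension under the following hypothesis, which is implied by that of Theorem \ref{thm:morera}:
\begin{equation}\label{eq:H}
\phi\circ\hat u|_{S^1}\text{ has a filling for every admissible pair }(u,\Omega).
\end{equation}

\subsection{Continuation along a disc}

\begin{Proposition}\label{prop:along}
Assume \eqref{eq:H}, and let $(u,\Omega)$ be admissible. There are germs $F_z$ at $\hat u(z)$, $z\in\Db$, of holomorphic maps from $M$ to $X$ with the following properties.
\begin{enumerate}
\item[(i)] A representative of $F_z$ represents $F_{z'}$ for all $z'$ near $z$.
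\item[(ii)] If $z\in S^1$, then $F_z$ agrees with $\phi$ on $\p M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $v$ fill $\phi\circ\hat u|_{S^1}$. Over $S^1$ we have $\hat u^*TM=\hat u^*T\p M\oplus\R\,\p_r\hat u$. Define a real linear bundle map $G$ into $v^*TX$ by
\[
G=d\phi\ \text{ on }T\p M,\qquad G(\p_r\hat u)=\p_rv.
\]
Then $G\circ d\hat u=dv$, so $G(h\,\p_x\hat u)=h\,\p_xv$.

Vary $u$ in a direction $\xi\in\ker D_u$. By Lemma \ref{lem:fillings}, the fillings vary smoothly. Their derivative $\eta$ solves $D_v\eta=0$ and equals $G\hat\xi$ on $S^1$. In view of \eqref{eq:tangential} and Lemma \ref{lem:family}(i), Proposition \ref{prop:intertwine} applies. It gives a complex linear $\Psi:\hat u^*TM\to v^*TX$ that extends $G$ and maps solutions to solutions. Solutions are determined by their boundary values, so
\begin{equation}\label{eq:Psi}
\eta=\Psi\hat\xi,\qquad dv=\Psi\circ d\hat u\qquad\text{on }\Db.
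\end{equation}

Now take the family in Lemma \ref{lem:family}(ii). Let $v_t$ be the fillings, and put $V(t,z)=v_t(z)$. Applying \eqref{eq:Psi} for each $t$ shows that at every point of $\mathbf B\times\Db$,
\[
dV=\Psi\circ dU\qquad\text{with $\Psi$ complex linear.}
\]
The map $U$ is a submersion, and $\rho\circ U$ is a defining function for $\mathbf B\times S^1$. Hence $U$ is locally a product projection, also at boundary points. Since $\ker dU\subset\ker dV$, near $(0,z)$ we can write $V=F_z\circ U$ for a unique smooth germ $F_z$. Its differential is $\Psi$, so it is holomorphic. Uniqueness gives (i), and the identity $V=\phi\circ U$ on $\mathbf B\times S^1$ gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:morera}}\label{subsec:global}

If $F$ is a holomorphic extension, then $F\circ u$ is a filling. Uniqueness follows from Lemma \ref{lem:ucp}(ii). We now assume \eqref{eq:H} and construct $F$.

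For $c<0$ put $M_c=\{p\in M:\rho(p)>c\}$. As $\rho$ has no interior local maximum, every component of $M_c$ meets $\p M$. Thus $\phi$ has at most one holomorphic extension to $M_c$.

By Propositions \ref{prop:exist} and \ref{prop:along}, $\phi$ extends near each boundary point. The germs of these extensions are unique, so they form a section over $\p M$ of the sheaf of holomorphic maps. A section over a compact set extends to a neighborhood. Hence $\phi$ extends to some $M_c$.

Let $c$ be the infimum of such levels, and suppose that $c\geq\min\rho$. We then have an extension $F$ to $M_c$. Fix $p$ with $\rho(p)=c$. This point has arbitrarily small neighborhoods $O$ for which $O\cap M_c$ is nonempty and connected. This is clear if $p$ is regular. Otherwise $\rho=c-|\alpha|^2+|\beta|^2$ in Morse coordinates, and $\beta$ has at least two components by \eqref{eq:index}.

Choose an admissible pair with $\hat u(z_0)=p$, and let $F_z$ be its germs. By the maximum principle, each component of $\{z\in\Db:\rho(\hat u(z))>c\}$ meets $S^1$. In such a component, consider the set of $z$ for which $F_z$ is the germ of $F$ at $\hat u(z)$. By Proposition \ref{prop:along} and Lemma \ref{lem:ucp}(ii), this set is open and closed and contains the points of $S^1$. It is therefore the whole component.

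Choose $O$ as above, so small that $F_{z_0}$ is defined on it. Since $\rho\circ\hat u$ is strictly subharmonic, it exceeds $c$ at points arbitrarily close to $z_0$. Thus $F_{z_0}=F$ on a nonempty open subset of $O\cap M_c$, and hence on all of $O\cap M_c$.

We have shown that $F$ extends across each point of $\{\rho=c\}$, and the germ of the extension is unique. As before, these germs give an extension to a neighborhood of $\{\rho\geq c\}$ in $M$. This contradicts the choice of $c$. Hence $\phi$ extends to $M$. \qed

\subsection{Recovery of the boundary parametrization}

We first record an estimate for an immersed disc whose boundary may slide along a curve. Let $v\in\cH^5(X')$ be an immersion on $\Db$. Choose a complex frame of $v^*TX'$ of class $H^4$ whose first vector is $\p_xv$. Write sections in this frame as $\eta=(\eta_1,\eta^\perp)$.

By \eqref{eq:tangential} with $h=1$ and $h=i$, the first columns of both coefficient matrices of $D_v$ vanish. If $D_v\eta=0$, it follows that $\eta^\perp$ solves an equation of the form \eqref{eq:D} by itself. Moreover, $\db\eta_1$ is a real linear function of $\eta^\perp$. All coefficients lie in $H^3$.

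\begin{Lemma}\label{lem:slide}
Let $\eta\in H^4$ solve $D_v\eta=0$, and let $\kappa\in H^{7/2}(S^1,\R)$ vanish at $1$, $i$ and $-1$. Then
\[
\|\eta\|_{H^4(\D)}+\|\kappa\|_{H^{7/2}(S^1)}\leq C\|\eta-\kappa\,\p_\theta v\|_{H^{7/2}(S^1)}.
\]
\end{Lemma}

\begin{proof}
On $S^1$ we have $\eta-\kappa\,\p_\theta v=(\eta_1-iz\kappa,\eta^\perp)$. By Lemma \ref{lem:runge}(ii), the right side controls $\eta^\perp$ in $H^4$, and hence $\db\eta_1$ in $H^3$. It also controls $\re(\bar z\eta_1)$ on $S^1$ and the values of $\eta_1$ at the three points.

The scalar boundary problem $\eta_1\mapsto(\db\eta_1,\re(\bar z\eta_1)|_{S^1})$ is elliptic. Its kernel consists of the infinitesimal automorphisms of $\D$, which are determined by their values at three boundary points. This bounds $\eta_1$, and then $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unparam}]
By Section \ref{subsec:global}, it suffices to prove \eqref{eq:H}. Fix an admissible pair and a small neighborhood $\mathcal U\subset\cH^3(M')$ of its disc. For $u\in\mathcal U$ put $\gamma_u=\phi\circ\hat u|_{S^1}$. By Lemma \ref{lem:fillings}, we only need to fill $\gamma_u$ for a dense set of $u$.

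\emph{Step 1: a Baire argument.}
Let $\mathcal F_m(u)$ be the set of pairs $(v,\tau)$ such that $\tau$ is an orientation preserving diffeomorphism of $S^1$ fixing $1$, $i$ and $-1$, the disc $v$ fills $\gamma_u\circ\tau$, and
\[
\|v\|_{H^5(\D)}+\|\tau\|_{H^5(S^1)}\leq m,\qquad|dv|\geq1/m,\qquad|\tau'|\geq1/m.
\]
Here $v$ and $\tau$ are only required to be of class $H^5$. If $u_j\to u$, any choice of elements of $\mathcal F_m(u_j)$ has a subsequence converging in $H^4\times H^{7/2}$ to an element of $\mathcal F_m(u)$. The sets $\mathcal U_m=\{u:\mathcal F_m(u)\neq\emptyset\}$ are therefore closed in $\mathcal U$.

These sets cover $\mathcal U$, since a M\"obius transformation achieves the three point normalization. By Baire's theorem, the union of their interiors is dense. Fix $u$ in the interior of some $\mathcal U_m$.

\emph{Step 2: linearization.}
For $v\in\cH^4(X')$ and normalized $\tau$ of class $H^{7/2}$, define
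\[
\mathcal E(v,\tau)=v|_{S^1}-\gamma_u\circ\tau\in H^{7/2}(S^1,\R^L).
\]
This map is smooth because $\gamma_u$ is smooth. At a point of $\mathcal F_m(u)$, its differential is $(\eta,\kappa)\mapsto\eta-\kappa\,\p_\theta v$, where $\kappa=\dot\tau/\tau'$. By Lemma \ref{lem:slide}, the differential is injective with closed range. Hence the compact set $\mathcal F_m(u)$ is discrete, and so finite.

Let $u_s$ be a smooth curve through $u$ with tangent $\xi\in\ker D_u$. Choose $s_j\downarrow0$ and $(v_j,\tau_j)\in\mathcal F_m(u_{s_j})$ converging to some $(v,\tau)\in\mathcal F_m(u)$. Then
\[
\mathcal E(v_j,\tau_j)=(\gamma_{u_{s_j}}-\gamma_u)\circ\tau_j=s_j\,d\phi(\hat\xi)\circ\tau+o(s_j).
\]
By Lemma \ref{lem:slide}, the distance from $(v_j,\tau_j)$ to $(v,\tau)$ is $O(s_j)$. Dividing by $s_j$ and using the closed range, we obtain
\begin{equation}\label{eq:slide}
d\phi(\hat\xi)\circ\tau=\eta-\kappa\,\p_\theta v\qquad\text{on }S^1,
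\end{equation}
for some $\eta\in\ker D_v$ and some real $\kappa$.

For each $(v,\tau)\in\mathcal F_m(u)$, the directions $\xi$ for which \eqref{eq:slide} is solvable form a linear subspace. These finitely many subspaces cover $\ker D_u$, so one of them is all of $\ker D_u$. Fix the corresponding pair $(v,\tau)$.

\emph{Step 3: the parametrization is conformal.}
For $z\in S^1$, decompose $w\in T_{\hat u(z)}M$ as $w'+c\,\p_r\hat u$, with $w'\in T\p M$ and $c\in\R$. Put
\[
G(z)w=(d\phi(w'))^\perp,
\]
using the frame of $v^*TX$ at $\tau^{-1}(z)$. The map $G$ is continuous and annihilates the complex line $\C\,\p_x\hat u$. It vanishes nowhere, because $d\phi$ has rank $2n-1\geq3$.

By \eqref{eq:slide}, if $w=\hat\xi+h\,\p_x\hat u$, then $(Gw)\circ\tau=\eta^\perp|_{S^1}$. Moreover $|\db\eta^\perp|\leq C_0|\eta^\perp|$, with $C_0$ independent of $w$. Lemma \ref{lem:family}(i) and Proposition \ref{prop:conformal} show that $\tau$ is a M\"obius transformation. It fixes three points, so it is the identity. Thus $v$ fills $\gamma_u$.
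\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

A biholomorphism preserves attached discs, which proves one implication. For the other, apply Theorem \ref{thm:unparam} to $\phi$ and $\phi^{-1}$. We obtain holomorphic maps $M_1\to M_2$ and $M_2\to M_1$. Both compositions are the identity on the boundary, hence everywhere by Lemma \ref{lem:ucp}(ii). \qed

\appendix

\section{Cauchy--Riemann operators and dependence of fillings on the boundary}\label{app:functional}

\begin{proof}[Proof of Lemma \ref{lem:runge}]
(i) The map $(f,c)\mapsto\cT f-\cT f(z_0)+c$ is a right inverse modulo a compact operator. It therefore suffices to show that the range is dense. Suppose that $\mu\in L^{4/3}$ and $c\in\C^n$ satisfy
\[
\re\int_\D\mu^TDw+\re c^Tw(z_0)=0\qquad\text{for all }w.
\]
Extended by zero, $\mu$ solves $D^*\mu=0$ on $\C\setminus\{z_0\}$. It lies in $W^{1,4}_{\rm loc}$ there by elliptic regularity. Lemma \ref{lem:ucp}(i) gives $\mu=0$, and then $c=0$.

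In the remaining parts we extend the coefficients to a larger disc and solve there. Interior regularity then gives solutions in $H^k(\D)$.

(ii) Surjectivity follows from (i) after extending the right side. On the kernel, the estimate for the Dirichlet Laplacian gives
\[
\|w\|_{H^k}\leq C\big(\|w\|_{H^{k-1/2}(S^1)}+\|w\|_{H^{k-1}}\big).
\]
Compactness and Lemma \ref{lem:ucp}(i) remove the last term.

(iii) Let $\ell\in W^{1,4}(\Omega)^*$ annihilate all solutions on the larger disc. As $D$ is onto there, $\ell(w)=\re\int\mu^TDw$ for some $\mu\in L^{4/3}$. Extended by zero, $\mu$ solves $D^*\mu=0$ on the connected set $\C\setminus\ol\Omega$, so it vanishes there. Thus $\ell$ annihilates all solutions on $\Omega$, and the Hahn--Banach theorem applies.

(iv) Put $w=Pm$, where $P$ is one of the polynomials $1$, $z$, $z(z-\zeta)$. Then $Dw=0$ provided
\[
\db m+Am+(\ol P/P)B\ol m=0.
\]
This equation has bounded coefficients. By (i) it has a continuous solution with any prescribed value $m(\zeta)$. We have $w(\zeta)=P(\zeta)m(\zeta)$, and $\p_xw(\zeta)=P'(\zeta)m(\zeta)$ if $P(\zeta)=0$. The three choices of $P$ give all the assertions.
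\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fillings}]
Uniqueness is Lemma \ref{lem:ucp}(ii). Extend $I$ to a matrix function near $X'\subset\R^L$. A holomorphic disc satisfies
\begin{equation}\label{eq:second}
\Delta v=\p_y(I(v))\,\p_xv-\p_x(I(v))\,\p_yv.
\end{equation}
The $L^p$ and Schauder estimates for the Dirichlet problem show that a $C^2$ filling of a smooth loop is smooth. They also bound all its derivatives in terms of $\|dv\|_{L^\infty}$ and the boundary values.

Let $\gamma_j\to\gamma$ in $C^\infty$, and let $v_j$ fill $\gamma_j$. For large $j$ and $l$, a Lipschitz cylinder of bounded area joins $\gamma_j$ to $\gamma_l$ in $X$. Together with $v_j$ and $v_l$ it forms a sphere. Hence $\int v_j^*\omega$ is bounded, and so is the energy of $v_j$.

Suppose that $\|dv_j\|_{L^\infty}$ is unbounded. Rescale at points where $|dv_j|$ is maximal. By the local estimates for \eqref{eq:second}, a subsequence converges to a nonconstant holomorphic map of finite energy, defined on $\C$ or on a closed half-plane. In the first case, removal of singularities \cite[Section 4.1]{MS} produces a sphere of positive $\omega$-area, which is excluded. In the second case, the limit is constant on the boundary line, contradicting Lemma \ref{lem:ucp}(ii).

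Thus $v_j$ is bounded in every $C^k$. Each subsequential limit fills $\gamma$, so the whole sequence converges by uniqueness. This proves closedness, and it shows that $t\mapsto v_t$ is continuous into $\cH^k(X')$ for all $k$.

By Lemma \ref{lem:runge}(ii), the trace map $\cH^k(X')\to H^{k-1/2}(S^1,\R^L)$ has injective differential with closed range. It therefore has a smooth local left inverse. Since $t\mapsto\gamma_t$ is smooth, so is $t\mapsto v_t$.
\end{proof}

\section{Existence of admissible discs}\label{app:discs}

We prove Proposition \ref{prop:exist} by pushing the boundary of a disc to higher levels of $\rho$, keeping its center fixed. Choose a Hermitian metric on $M'$, and put $M^+=\{\rho\leq2\}$.

\subsection{Adding small discs along the boundary}

For $q\in M^+$, let $J_q=\exp_q^*J$ near the origin of the complex vector space $T_qM'$. A small map $\exp_qH$ is holomorphic if and only if
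\[
\db H=a_q(H)\,\p H,\qquad a_q=(i+J_q)^{-1}(i-J_q).
\]
Here $a_q(0)=0$. Let $\cT_0f=\cT f-\cT f(0)$, with the integral taken over $\D$. As in \cite{NW}, the implicit function theorem solves
\begin{equation}\label{eq:small}
H(\zeta)=\xi_1\zeta+\xi_2\zeta^2+\cT_0\big(a_q(H)\,\p H\big)(\zeta)
\end{equation}
in $C^{3,1/2}(\Db,T_qM')$ for $|\xi_1|+|\xi_2|\leq\eps_0$. The solution depends smoothly on $(q,\xi_1,\xi_2)$. It satisfies $H(0)=0$ and $\|H\|_{C^3}\leq C(|\xi_1|+|\xi_2|)$.

\begin{Lemma}\label{lem:RH}
If $\eps_0$ is small enough, the following holds for every smooth holomorphic disc $u:\Db\to M^+$. Let $\xi_1,\xi_2$ be smooth vector fields along $u$ with $|\xi_1|+|\xi_2|\leq\eps_0$. Let $H(z,\cdot)$ solve \eqref{eq:small} with data $(u(z),\xi_1(z),\xi_2(z))$. Then for large $N$ there are holomorphic maps $u_N$ on $\D_N=\{|z|<1-1/N\}$ such that $u_N(0)=u(0)$ and
\[
\sup_{z\in\D_N}\operatorname{dist}\big(u_N(z),\exp_{u(z)}H(z,z^N)\big)\to0.
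\]
\end{Lemma}

\begin{proof}
Constants $C$ are independent of $u$, $\xi_1$ and $\xi_2$, while constants $C_u$ may depend on them. Neither depends on $N$.

Trivialize $u^*TM'$ unitarily. The map $\exp_{u(z)}f(z)$ is holomorphic if and only if
\begin{equation}\label{eq:graph}
\db f=a(z,f)\,\p f+b(z,f).
\end{equation}
Here $a(z,\cdot)=a_{u(z)}$, so $|a(z,w)|\leq C|w|$ and $|\nabla_wa|\leq C$. The function $b$ is smooth, and $b(z,0)=0$. Write $b'(z)$ for its real differential in $w$ at $w=0$.

The function $f_N(z)=H(z,z^N)$ satisfies
\[
|f_N|\leq C\eps_0|z|^N,\qquad|\nabla f_N|\leq C\eps_0N|z|^{N-1}+C_u|z|^N.
\]
It solves \eqref{eq:graph} up to an error bounded by $C_u|z|^N$. Indeed, the terms containing derivatives in the second variable of $H$ cancel, and $H(z,0)=0$.

\emph{A right inverse.}
Put $\delta=1-|z|^2$, and define Banach spaces on $\D$ by the norms
\[
\|g\|_{\cX}=\|g\|_{L^4}+\|\delta\nabla g\|_{L^4},\qquad\|h\|_{\cY}=\|\delta h\|_{L^4}.
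\]
The Sobolev inequality on discs of radius $\delta/4$ gives
\begin{equation}\label{eq:sup}
\sup_{\D_N}|g|\leq CN^{1/2}\|g\|_{\cX}.
\end{equation}
Hardy's inequality gives $\cY\subset W^{-1,4}$. If $\Delta^{-1}$ is the inverse of the Dirichlet Laplacian, then $P=4\p\Delta^{-1}$ is bounded from $\cY$ to $L^4$, and $\db P=1$. Apply the Calder\'on--Zygmund estimate to $(\delta-s)_+Ph$ and let $s\downarrow0$. This shows that $P:\cY\to\cX$ is bounded by a constant $C$.

By Lemma \ref{lem:runge}(i), there is a linear map $P':\cY\to W^{1,4}$ of norm at most $C_u$ such that
\[
(\db-b')P'h=b'Ph,\qquad P'h(0)=-Ph(0).
\]
Thus $g=(P+P')h$ satisfies $(\db-b')g=h$ and $g(0)=0$.

\emph{A contraction.}
With this relation between $g$ and $h$, the function $f_N+g$ solves \eqref{eq:graph} on $\D_N$ if $h$ is a fixed point of
\[
\mathcal N(h)=1_{\D_N}\big[a(z,f_N+g)\,\p(f_N+g)+b(z,f_N+g)-b'g-\db f_N\big].
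\]
We work in the ball $\|h\|_{\cY}\leq1/N$. There $\|g\|_{\cX}\leq C_u/N$, and $|g|\leq C_uN^{-1/2}$ on $\D_N$. Also
\[
\|\mathcal N(0)\|_{\cY}\leq C_u\big\|\delta|z|^N\big\|_{L^4}\leq C_uN^{-5/4}.
\]
For two elements $h_1,h_2$ of the ball, put $w=g_1-g_2$ and
\[
S(w)=|z|^N|\nabla w|+N|z|^{N-1}|w|.
\]
On $\D_N$, the mean value theorem gives
\[
|\mathcal N(h_1)-\mathcal N(h_2)|\leq C\eps_0S(w)+C_u\big[N^{-1/2}(|\nabla w|+|w|)+(|z|^N+|\nabla g_2|)|w|\big].
\]
By \eqref{eq:sup}, the bracket restricted to $\D_N$ has $\cY$-norm at most $C_uN^{-1/2}\|w\|_{\cX}$.

The function $N\delta|z|^{N-1}$ is uniformly bounded, and its $L^4$ norm is $O(N^{-1/4})$. Hence
\[
\|S(w)\|_{\cY}\leq C\|w\|_{\cX},\qquad\|S(w)\|_{\cY}\leq CN^{-1/4}\|w\|_{W^{1,4}}.
\]
Apply the first bound to $P(h_1-h_2)$ and the second to $P'(h_1-h_2)$. The Lipschitz constant of $\mathcal N$ is then at most $C\eps_0+C_uN^{-1/4}$.

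Fix $\eps_0$ with $C\eps_0<1/4$. For large $N$, the map $\mathcal N$ is a contraction of the ball into itself. Its fixed point gives $u_N=\exp_u(f_N+g)$, which is smooth on $\D_N$ by elliptic regularity.
\end{proof}

\subsection{Crossing regular levels}

Fix $p\in M$. Let $\mathcal D_p$ be the set of smooth holomorphic discs in $\{\rho<2\}$ with $u(0)=p$. It contains the constant disc.

\begin{Lemma}\label{lem:lift}
Let $\sigma$ be strictly plurisubharmonic on $M'$, with $|\sigma-\rho|\leq1/2$. Suppose that $c_0<c_1<1$ and that $[c_0,c_1]$ contains no critical value of $\sigma$. If some disc in $\mathcal D_p$ has boundary in $\{\sigma>c_0\}$, then another has boundary in $\{\sigma>c_1\}$.
\end{Lemma}

\begin{proof}
Choose $c_1<c_2<c_3<1$ so that $d\sigma\neq0$ on the compact set $Z=\{c_0\leq\sigma\leq c_3\}$. Let $q\in Z$, and let $e$ be a unit vector with $d\sigma(e)=d\sigma(Je)=0$. Take $\xi_1=se$ and $\xi_2=s^2e'$ in \eqref{eq:small}.

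Since $\cT_0\zeta=|\zeta|^2$ and $\cT_0\bar\zeta=\bar\zeta^2/2$, we obtain an expansion in $C^2(\Db)$,
\[
\sigma(\exp_qH(\zeta))=\sigma(q)+s^2\big[d\sigma(\zeta^2e')+\re(\nu\zeta^2)+\ell|\zeta|^2\big]+O(s^3),
\]
where $\nu$ and $\ell$ depend smoothly on $(q,e)$. Taking the Laplacian at the origin gives $4\ell=\mathcal L_\sigma(e)>0$.

Choose $e'$ to be the complex multiple of $\nabla\sigma(q)$ for which the first two terms in the bracket cancel. There are then $s_0,\kappa>0$, uniform in $q$ and $e$, such that
\[
\sigma(\exp_qH(\zeta))\geq\sigma(q)+\kappa s^2,\qquad|\zeta|=1/4,\quad0\leq s\leq s_0.
\]
We take $s_0$ so small that $|\xi_1|+|\xi_2|\leq\eps_0$ and that these discs lie in $\{\rho<2\}$.

Now let $u\in\mathcal D_p$ have boundary in $\{\sigma>c_0\}$. Complex vector bundles on a one-dimensional manifold are trivial, and $n\geq2$. We can therefore choose $e$ smoothly along the part of the boundary where $\sigma<c_3$. Let $0\leq\chi\leq1$ be a cutoff that equals $1$ on $(-\infty,c_2]$ and is supported in $(-\infty,c_3)$. Put $s=s_0\chi(\sigma\circ u)$. This defines smooth fields $\xi_1,\xi_2$ over $S^1$, which we extend to $\Db$ with the same bound.

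Apply Lemma \ref{lem:RH}, and set $\tilde u(z)=u_N(4^{-1/N}z)$. For large $N$, this disc is smooth on $\Db$, and its boundary values are uniformly close to $\exp_{u(z)}H(z,z^N/4)$. The maximum principle gives $\tilde u\in\mathcal D_p$. Moreover
\[
\min_{S^1}\sigma\circ\tilde u\geq\min\Big\{\min_{S^1}\sigma\circ u+\kappa s_0^2,\ c_2\Big\}-o(1).
\]
The gain $\kappa s_0^2$ is independent of $u$, so finitely many repetitions prove the lemma.
\end{proof}

\subsection{General position and critical levels}

\begin{Lemma}\label{lem:generic}
Let $E\subset M'$ be a submanifold of dimension at most $2n-2$. Every $u\in\mathcal D_p$ is a uniform limit of immersions $\tilde u\in\mathcal D_p$ such that $\tilde u(S^1)\cap E=\emptyset$ and $0$ is a regular value of $\rho\circ\tilde u$.
\end{Lemma}

\begin{proof}
It suffices to arrange these properties on $r\Db$, with $r<1$ close to $1$, and then dilate. By Lemma \ref{lem:runge}(iv), the discs with center $p$ form a submanifold of $\cH^3(M')$. If $p\in\p M$, the same lemma lets us first arrange $d(\rho\circ u)(0)\neq0$. In either case there is $r_0\in(0,r)$ such that, for all nearby discs $\tilde u$, the function $\rho\circ\tilde u$ has no critical zero in $r_0\Db$.

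Lemma \ref{lem:runge}(iv) and compactness give a finite dimensional family $u_t$ of discs with center $p$ and with two properties. First, $t\mapsto u_t(z)$ is a submersion for $r_0\leq|z|\leq r$. Second, $(t,z)\mapsto\p_xu_t(z)$ is transverse to the zero section of $TM'$ for $|z|\leq r$.

Apply parametric transversality to $E$, to $\p M$ and to the zero section. Since $1+\dim E<2n$ and $2<2n$, almost every small $t$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Put $c=\sup_{u\in\mathcal D_p}\min_{S^1}\rho\circ u$. We claim that $c>0$. Suppose instead that $c\leq0$. By Lemma \ref{lem:lift}, $c$ is then a critical value. We cross it using Forstneri\v c's modification of the exhaustion function \cite{Forstneric}, as in \cite{DF}.

Take Morse coordinates in which $\rho=c-|\alpha|^2+|\beta|^2$ for $|\alpha|,|\beta|<2r$. Let $0\leq\chi(\beta)\leq1$ equal $1$ for $|\beta|\leq r$ and have support in $|\beta|<2r$. Given small $\eps,t_2>0$, there are $0<t_0<t_1<t_2$ and a smooth convex function $k\geq0$ such that
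\[
k(t)=t_1-t\ \text{ for }t\leq t_0,\qquad k(t)=0\ \text{ for }t\geq t_2,\qquad tk''(t)\leq\eps.
\]
This is possible because $\int_0dt/t$ diverges. Put
\[
\sigma=\rho-\chi(\beta)k(|\alpha|^2)
\]
in the chart, and $\sigma=\rho$ elsewhere.

Since $-1\leq k'\leq0$, the gradient of $\sigma-\rho$ is $O(\sqrt{t_2})$, and its Hessian is bounded below by $-4\eps-O(\sqrt{t_2})$. Hence $\sigma$ is strictly plurisubharmonic when $\eps$ and $t_2$ are small. Its critical points in the chart satisfy $\beta=0$ and $k'(|\alpha|^2)=-1$, so their value is $c-t_1$. For small $t_2$, there is thus no critical value of $\sigma$ in $(c-t_1,c]$.

By \eqref{eq:index} and Lemma \ref{lem:generic}, some disc in $\mathcal D_p$ has boundary in $\{\rho>c-t_0\}$ and disjoint from $E=\{\beta=0\}$. We check that $\sigma>c-t_1$ on this boundary. At points of the chart with $|\alpha|^2\leq t_0$,
\[
\sigma\geq c-t_1+|\beta|^2>c-t_1.
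\]
At all other points, $\sigma\geq\rho-(t_1-t_0)>c-t_1$.

Lemma \ref{lem:lift} now gives a disc in $\mathcal D_p$ on whose boundary $\rho\geq\sigma>c$. This contradicts the definition of $c$ and proves the claim.

By Lemma \ref{lem:generic}, there is therefore an immersion $u\in\mathcal D_p$ such that $\rho\circ u>0$ on $S^1$ and $0$ is a regular value of $\rho\circ u$. The origin lies in the closure of a component $\Omega$ of $\{\rho\circ u<0\}$, and $(u,\Omega)$ is admissible.
\end{proof}

\end{document}
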